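# Convergence to Ground States for the Fully Parabolic Keller–Segel System in the Diffusion-Dominated Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fully parabolic Keller–Segel system with porous medium diffusion on the whole space, in the regime where diffusion prevents blow-up. In three dimensions, for every diffusion exponent $m\ge 5/3$ and every relaxation time, we prove that all bounded solutions converge, up to translations, to the compactly supported ground state of the same mass. No symmetry, smallness, energy or moment condition is imposed on the initial density. For radial solutions we obtain convergence in the whole diffusion-dominated regime $m>2-2/N$, in every dimension $N\ge3$. The main task is to exclude splitting and loss of mass at infinity for a system which does not conserve the centre of mass. For this purpose we construct an effective mass density that obeys an approximate balance of momentum. Its construction rests on a quantitative description of almost stationary densities.

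## 1. Introduction

This paper concerns the long-time behaviour of the system
$$
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho\nabla c),\qquad \tau\,\partial_tc=\Delta c+\rho \tag{1.1}
$$
on $\mathbb R_+\times\mathbb R^N$, with $N\ge3$, $m>1$ and $\tau>0$. Here $\rho$ is a cell density and $c$ is the concentration of the chemoattractant. A sensitivity $\chi>0$ in front of the drift can be removed by scaling. The initial data satisfy
$$
\rho_0\in L^1_+\cap L^\infty,\quad \int\rho_0=M>0,\qquad \nabla c_0\in L^{8/5}\cap L^\infty,\quad c_0(x)\to0\ \text{ as }|x|\to\infty. \tag{1.2}
$$
Let $G$ be the fundamental solution of $-\Delta$. The choices $c_0=0$ and $c_0=G*\rho_0$ are both admissible. System (1.1) dissipates the energy
$$
\mathcal E[\rho,c]=\mathcal F[\rho]+\frac12\|\nabla(c-G*\rho)\|_2^2,\qquad \mathcal F[\rho]=\frac1{m-1}\int\rho^m-\frac12\int\rho\,G*\rho .
$$
The *diffusion-dominated regime* is the range $m>m_c:=2-2/N$. In this range $\mathcal F$ has a unique radial minimiser $\rho_M$ of mass $M$, the *ground state*. For $N=3$ it is the Lane–Emden polytrope. Our main results are the following two theorems. Bounded solutions are defined in Section 2.

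**Theorem 1.** *Let $N=3$, $m\ge5/3$ and $\tau>0$. For every bounded solution of (1.1)–(1.2) there are points $X(t)\in\mathbb R^3$ such that, as $t\to\infty$,*
$$
\|\rho(t,\cdot+X(t))-\rho_M\|_{L^1\cap L^\infty}+\|\nabla c(t,\cdot+X(t))-\nabla G*\rho_M\|_{L^2\cap L^\infty}\longrightarrow0 . \tag{1.3}
$$

**Theorem 2.** *Let $N\ge3$, $m>m_c$ and $\tau>0$. Every radially symmetric bounded solution of (1.1)–(1.2) satisfies (1.3) with $X(t)=0$.*

For $\tau=0$, system (1.1) is the Newtonian member of the family of aggregation-diffusion equations studied by Carrillo, Hoffmann, Mainini and Volzone [CHMV]. They established existence and regularity of ground states, and left open their uniqueness and their role in the long-time asymptotics. The stationary problem is now well understood. Stationary states are radial [CHVY, CHMV], and uniqueness results were obtained in [LY, KY, CCH, DYY].

Much less has been published on the evolution. For $\tau=0$, convergence was proved by Kim and Yao for radial data [KY], and by Carrillo, Hittmeir, Volzone and Yao in the plane [CHVY], where the logarithmic potential confines the mass. For $N\ge3$ the potential is bounded at infinity, and the energy does not prevent the density from splitting. This obstacle is pointed out in [CHVY], and the question is still listed as open in [BM]. For weakly confining potentials, Shu proved tightness of symmetric solutions in one and two dimensions [S1, S2].

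For $\tau>0$, global existence and boundedness have been studied in [IY1, IY2, BL], and convergence to equilibria on bounded domains in [J]. We know of no published convergence result for large data on the whole space. The difficulty specific to $\tau>0$ is that each aggregate is dragged by its own chemical trail. There is no comparison principle, and the virial identities acquire a term without sign.

Let us explain the scales involved. Two aggregates at distance $L$ in $\mathbb R^3$ need a time $T\approx L^3$ to merge. The energy bounds the displacement caused by the drag during that time only by $T^{1/2}\gg L$. We therefore have to identify the drag up to an error $o(T^{1/3})$, for any number of aggregates of any size. We show that, to this accuracy, its only effect is to replace $\rho$ by an *effective mass* $w$. This is a combination of $\rho$, the energy density, and a local average of the energy per unit mass. A virial argument for $w$ then shows that a split configuration cannot persist.

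Some of our tools have known origins. The vector fields of Section 3.1 are the generators of continuous Steiner symmetrisation, brought to this subject in [CHVY]. We add the freedom of cutting chords at a cost in pressure. The idea of testing the dissipation against these fields in order to prove tightness is due to Shu [S1, S2]. The normalised local average of Section 3.3 is of Motsch–Tadmor type [MT].

We do not treat non-radial solutions when $N\ge4$, or when $N=3$ and $4/3<m<5/3$. We obtain no rate, and we do not claim that $X(t)$ converges in Theorem 1.

Plan of the paper: Section 2 collects basic properties of solutions and reduces both theorems to a tightness statement. Section 3 describes almost stationary densities, and Section 4 introduces the effective mass. Theorem 1 is proved in Section 5 and Theorem 2 in Section 6. Appendix A contains a local a priori estimate.

## 2. Bounded solutions

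We write $\rho(A)=\int_A\rho$. The constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on $N,m,\tau$ and the solution.

### 2.1. Dissipation of Energy

**Definition 3.** A pair $(\rho,c)$ is a *bounded solution* of (1.1)–(1.2) if $0\le\rho\in L^\infty(\mathbb R_+;L^1\cap L^\infty)$, $\nabla\rho^{m-1/2}\in L^2_{loc}([0,\infty);L^2)$, the first equation holds in distributions with datum $\rho_0$, and $c$ is given by Duhamel's formula.

This is the usual class in the diffusion-dominated regime; see Remark 19 on existence. We set
$$
p=\tfrac m{m-1}\rho^{m-1},\quad u=G*\rho,\quad \mu=p-u,\quad z=c-u,\quad v=\nabla c-\nabla p=\nabla z-\nabla\mu,
$$
$$
e=\tfrac{\rho^m}{m-1}-\rho c+\tfrac12|\nabla c|^2,\qquad d=\rho|v|^2+\rho|\nabla\mu|^2+\tau|\partial_tc|^2,\qquad D(t)=\int d\,dx .
$$
Thus $\partial_t\rho+\nabla\cdot(\rho v)=0$, $\Delta z=\tau\partial_tc$ and $\mathcal E=\int e$. Mass is conserved.

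**Lemma 4.** *Let $(\rho,c)$ be a bounded solution. Then $c$ is bounded, $\nabla c$ is bounded in $L^2\cap L^\infty$, and $\rho,\nabla c$ are uniformly Hölder continuous for $t\ge1$. The identity*
$$
\partial_te+\nabla\cdot\big((p-c)\rho v-\partial_tc\,\nabla c\big)=-\rho|v|^2-\tau|\partial_tc|^2 \tag{2.1}
$$
*holds against bounded Lipschitz test functions. Moreover $\int_0^\infty D<\infty$, $\|\nabla z(t)\|_2+\|z(t)\|_{C^1}\to0$, and $\int_0^T\|\nabla z\|_2^2\,dt\lesssim T^{5/8}$ for $T\ge1$.*

*Proof.* The bounds on $c$ follow from heat kernel estimates, since $N\ge3$. Maximal regularity gives $\partial_tc,\nabla^2c\in L^2_{loc}(L^2)$. Bounded solutions of the porous medium equation with bounded drift are Hölder continuous, with constants depending only on these bounds [HZ].

The function $(p-\epsilon)_+$ is a Lipschitz function of $\rho^m$. The chain rule of [AL] and the limit $\epsilon\to0$ give
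$$
\partial_t\tfrac{\rho^m}{m-1}+\nabla\cdot(p\rho v)=\rho v\cdot\nabla p .
$$
Adding the identities for $-\rho c$ and $\frac12|\nabla c|^2$ yields (2.1). All fluxes are integrable, so bounded Lipschitz test functions are allowed. Since $\mathcal E$ is bounded below and
$$
\int\rho|\nabla z|^2\lesssim\|\nabla z\|^2_{2N/(N-2)}\lesssim\|\partial_tc\|_2^2,
$$
we get $D\in L^1(\mathbb R_+)$.

Finally, $\partial_t\nabla z=\tau^{-1}\Delta\nabla z-\nabla\Delta^{-1}\nabla\cdot(\rho v)$, where $\|\rho v\|_{L^1\cap L^2}\lesssim D^{1/2}$ and $\nabla z(0)\in L^{8/5}\cap L^2$. Hence
$$
\|\nabla z(t)\|_2\lesssim(1+t)^{-3/16}+\int_0^t(1+t-s)^{-3/4}D(s)^{1/2}ds .
$$
The remaining claims follow from Young's inequality and interpolation. ∎

### 2.2. Stationary States and a Convergence Criterion

A *stationary state* is a function $\rho\in L^1_+\cap L^\infty$ with $\rho^m\in H^1_{loc}$ and $\nabla\rho^m=\rho\nabla G*\rho$. We use the following known facts.

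**Theorem 5.** *Let $m>m_c$ and $q>0$.*

(i) *Every stationary state of mass $q$ is a translate of one radially non-increasing, compactly supported function $\rho_q$* ([CHVY, Theorem 2.2] *and* [LY, KY, CCH]).

(ii) *$\rho_q$ minimises $\mathcal F$ among densities of mass $q$, and $\mathcal F[\rho_q]<0$. Its pressure is $(G*\rho_q+\lambda_q)_+$ for some $\lambda_q<0$* [CHMV].

(iii) *Minimising sequences are tight up to translations and subsequences* [L, Theorem II.1, Corollary II.1].

By uniqueness, all $\rho_q$ are rescalings of $\rho_1$.

**Lemma 6.** *Let $t_j\to\infty$ and $x_j\in\mathbb R^N$. Along a subsequence, $\rho(t_j,\cdot+x_j)$ converges locally uniformly to a limit $\rho_\infty$, which is zero or a translate of $\rho_q$ with $q\le M$. The same translates of $u$ and $c$ converge to $G*\rho_\infty$ in $C^1_{loc}$.*

*Proof.* Compactness follows from Lemma 4. By equicontinuity in time we may replace $t_j$ by times $t_j+o(1)$ at which $D\to0$. Then $\|\nabla\rho^m-\rho\nabla u\|_2\to0$, so the limit is stationary. ∎

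**Proposition 7.** *If $\lim_{R\to\infty}\limsup_{t\to\infty}\sup_x\rho(t,B_R(x))=M$, then (1.3) holds.*

*Proof.* By Lemma 4, $\mathcal F[\rho(t)]$ converges to $\mathcal E_\infty:=\lim\mathcal E$. For each $\delta>0$, Lemma 6 provides a limit $\rho_q$ with $q\ge M-\delta$. The remaining mass has bounded density, so $\mathcal E_\infty\le\mathcal F[\rho_q]+C\delta$. Letting $\delta\to0$, we see that $\rho(t)$ is a minimising family. Theorem 5(iii) and Lemma 6 give convergence in $L^1$ up to translations. The other norms follow from Lemma 4 by interpolation. ∎

## 3. Almost stationary densities

In Sections 3–5 we take $N=3$ and $m\ge5/3$, and we put
$$
n=\frac1{m-1}\le\frac32,\qquad \theta=\frac2{3-n},\qquad R(q)=q^{1-\theta},\qquad \kappa=\frac{5m-6}{3m-4}>1 .
$$
A ground state of mass $q$ has radius of order $R(q)$, and pressure and potential of order $q^\theta$. In this section $\rho=\rho(t)$ for a fixed $t\ge1$ with $D=D(t)<\infty$. Note that $\|\rho\nabla\mu\|_1\lesssim D^{1/2}$.

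### 3.1. Balance of Forces along Chords

Fix a direction $\omega\in\mathbb S^2$ and a closed set $Z$. For $0<h<\rho(x)$ we define the *piece* through $(x,h)$ as follows. If $x\in Z$, it is $\{x\}$. Otherwise it is the connected component of $x$ in $(x+\mathbb R\omega)\cap\{\rho>h\}\setminus Z$. Let $\xi(x,h)$ be the $\omega$-coordinate of its midpoint. For bounded non-decreasing $\zeta$, set
$$
J(x)=\int_0^{\rho(x)}\zeta(\xi(x,h))\,dh .
$$
By symmetry,
$$
-\int J\,\partial_\omega u=\frac1{8\pi}\iint\int_0^{\rho(x)}\!\!\int_0^{\rho(y)}\big(\zeta(\xi(x,h))-\zeta(\xi(y,h'))\big)\frac{\omega\cdot(x-y)}{|x-y|^3}\,dh'dh\,dy\,dx. \tag{3.1}
$$
Convolutions of symmetric decreasing functions of one variable are symmetric decreasing. Therefore the integral of $\omega\cdot(x-y)|x-y|^{-3}$ over two pieces has the sign of the difference of their midpoints, and every pair of pieces contributes a non-negative amount to (3.1). If the two pieces have disjoint $\omega$-projections, the integrand itself is non-negative. Moreover, a piece on which $\rho$ has equal end values contributes nothing to $\int J\partial_\omega p$.

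We write $\langle\cdot\rangle$ for the average over $\omega\in\mathbb S^2$.

**Lemma 8.** *Let $B_r$ denote balls with a common centre, and let $Q=\rho(B_{16r}\setminus B_{2r})$. Then*
$$
\rho(B_r)\,\rho(B_{8r}\setminus B_{4r})\lesssim D^{1/2}r^2+r^{4-3m}Q^m .
$$

*Proof.* Take the centre at $0$ and assume $Q>0$. For $s\in(2r,3r)$, choose $\zeta=\mathbf 1_{(s,\infty)}$ and
$$
Z=\{\omega\cdot x=s\}\cap\overline B_{10r}\cap\{\rho\le h_0\}.
$$
Only pieces that start on $Z$ contribute to the pressure term, and $\int J\partial_\omega p=-\int_Z\rho^m$. Let $Z^\pm=Z\pm\mathbb R_+\omega$. Since $0\le J\le\rho$, (3.1) gives
$$
\int_{Z^+}\int_{Z^-}\frac{\omega\cdot(x-y)}{4\pi|x-y|^3}\rho(x)\rho(y)\,dy\,dx\le\|\rho\nabla\mu\|_1+\int_Z\rho^m . \tag{3.2}
$$

We average over $(\omega,s)$. The last term is then at most $Ch_0^{m-1}Q/r$. Fix $x\in B_{8r}\setminus B_{4r}$ and $y\in B_r$. With probability $1/16$ we have $\omega\cdot x\ge\frac78|x|$. In that case $x$ and $y$ lie on opposite sides of the plane, at distance at least $r/2$ from it. Their projections onto the plane lie in $B_{10r}\setminus B_{2r}$ and are distributed with density $\lesssim r^{-3}$. Hence the probability that $\rho>h_0$ at one of them is $\lesssim Q/(h_0r^3)$.

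Choose $h_0=CQ/r^3$ with $C$ large. Then $x\in Z^+$ and $y\in Z^-$ with probability at least $1/32$, and the claim follows from (3.2). ∎

**Lemma 9.** *Let $\varphi_\omega\in C^2(\mathbb R)$ be a measurable family with uniformly bounded derivatives. Assume $0\le\varphi_\omega''\le\Gamma$ on $\mathbb R$ and $\varphi''_\omega\ge\Gamma_0$ on $[-2H,2H]$. There is $C_0$ such that, for all $h>0$ and $\lambda_h=C_0h^{-1/3}$,*
$$
\Big\langle-\int\rho\,\partial_\omega\mu\;\varphi_\omega'(\omega\cdot x)\Big\rangle\le C\Gamma\big(h^{m-1}+h^{-1/3}D^{1/2}\big)-\frac{\Gamma_0}C\iint_{x,y\in B_H,\ |x-y|\ge\lambda_h}\frac{\rho(x)\rho(y)}{|x-y|}.
$$

*Proof.* Take $Z=\{\rho\le h\}$ and $\zeta=\varphi'_\omega$. All non-trivial pieces have equal end values, so
$$
-\int J\partial_\omega p=\int\varphi_\omega''\min\{\rho,h\}^m\le\Gamma Mh^{m-1}.
$$

Let $l_k(x,\omega)$ be the length of the chord of $\{\rho>k\}$ through $x$ in direction $\omega$, with $l_k=0$ if $\rho(x)\le k$. In polar coordinates around $x$,
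$$
\langle l_k^3\rangle\lesssim|\{\rho>k\}|\le M/k .
$$
Also $|J-\rho\varphi_\omega'|\le\Gamma\int_0^{\rho}l_{\max\{k,h\}}\,dk$. By the Cauchy–Schwarz inequality,
$$
\Big\langle\int|J-\rho\varphi'_\omega||\nabla\mu|\Big\rangle\lesssim\Gamma D^{1/2}\Big(\int_0^\infty\max\{k,h\}^{-5/3}dk\Big)^{1/2}\lesssim\Gamma D^{1/2}h^{-1/3}.
$$

Finally, let $x,y\in B_H$ with $|x-y|\ge\lambda_h$. If $C_0$ is large, then with probability at least $1/8$ we have $\omega\cdot(x-y)\ge|x-y|/2$ and $l_h(x),l_h(y)\le\lambda_h/8$. The pieces through $x$ and $y$ then have disjoint projections, and the integrand in (3.1) is $\gtrsim\Gamma_0/|x-y|$. ∎

### 3.2. Concentration near Ground States

Let $T$ be a large parameter, and define
$$
\varepsilon=\frac n{200},\quad \ell=T^{n/24},\quad \delta=\max\{D,T^{-1}\},\quad a=\delta^{1/4},\quad \alpha=\delta^{1/2}T^{1/3-\varepsilon},\quad q_*=\alpha^{1/\theta}.
$$
In this subsection we assume $\alpha\le1$. We have $\alpha\ge T^{-1/6-\varepsilon}$, $\alpha/a\ge T^{1/12-\varepsilon}$ and $R(q_*)=\alpha^{(1-n)/2}$. Treating $n\le1$ and $1\le n\le 3/2$ separately, one checks that for $q_*\le q\lesssim1$,
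$$
R(q)\lesssim T^{-\varepsilon}\ell,\qquad a\ell\lesssim T^{-\varepsilon}\alpha\min\{1,R(q)\},\qquad a^{8/5}\le\alpha^2. \tag{3.3}
$$
Since $q_*=\alpha R(q_*)$, this implies
$$
T^\varepsilon a\max\{1,R(q_*)\}\lesssim q_*/\ell\lesssim\alpha . \tag{3.4}
$$

We call a ball $B_s(x)$ with $s\ge\ell$ *heavy* if $\rho(B_s(x))\ge q_*s/\ell$.

By *normalised variables* at $(y,q)$ we mean the replacement of $\rho$ by $q^{-1}R^3\rho(y+R\,\cdot)$, where $R=R(q)$. This divides masses by $q$, and $p$ and $u$ by $q^\theta$. Put $\hat a=a/q^\theta$, so that $\hat a\lesssim T^{-\varepsilon}$. In normalised variables,
$$
\|\rho\nabla\mu\|_1\lesssim\hat a^2,\qquad\int\rho|\nabla\mu|^2\lesssim\hat a^4 .
$$

**Proposition 10** (Cores). *There is $K_1$, depending only on $m$, such that the following holds for large $T$. For every heavy ball $B_s(x)$ there are $q\in[\rho(B_s(x)),M]$ and a ball $B=B_{K_1R(q)}(x_*)$, called a core, with the properties below. Here $B'$ is the concentric ball of half the radius, and $u_B=G*(\rho\mathbf 1_B)$.*

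(i) *$B$ meets $B_s(x)$, and $q/3\le\rho(B)\lesssim q$.*

(ii) *$\rho(B_t(x_*)\setminus B')\lesssim a^2t^2/q$ for all $t>0$.*

(iii) *With $\lambda_B=\kappa\rho(B)^{-1}\int_B\rho\,(p/m-u_B/2)$,*
$$
\int_B\rho(p+u_B)^2\lesssim q^{1+2\theta},\qquad\int_B\rho(p-u_B-\lambda_B)^2\lesssim q\alpha^2 .
$$

*Proof.* Choose $r\ge s$ maximising $\rho(B_r(x))/r^{3-n}$. Set $q=\rho(B_r(x))$ and $R=R(q)$. Since $3-n\ge1$, (3.4) gives $q/r\ge q_*/\ell\gtrsim T^\varepsilon a$.

*Step 1: masses of shells.* Let $c_0>0$ be an absolute constant, fixed in Step 2. Suppose that
$$
|y-x|\le20r,\qquad KR\le t\le r,\qquad\rho(B_t(y))\ge c_0q. \tag{3.5}
$$
Let $q_j=\rho(B_{2^{j+1}t}(y)\setminus B_{2^jt}(y))$. For $j\ge2$ we apply Lemma 8 with radius $t'=2^{j-2}t$, so that $Q=q_{j-1}+q_j+q_{j+1}$. By the choice of $r$, we have $Q\lesssim q\max\{1,t'/r\}^{3-n}$. As $R^{3-n}=q^{1-n}$,
$$
t'^{\,4-3m}Q^{m-1}=\big(Q/t'^{\,3-n}\big)^{1/n}\lesssim K^{4-3m}q .
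$$
Given a small $\sigma>0$, we can thus fix $K$ such that
$$
q_j\le Ca^24^jt^2/q+\tfrac\sigma3(q_{j-1}+q_j+q_{j+1}).
$$
The sequence $2Ca^24^jt^2/q+\sigma^{j-1}q_1$ is a supersolution of this recursion, and $(q_j)$ is bounded. Therefore
$$
q_j\le2Ca^24^jt^2/q+\sigma^{j-1}q_1\qquad(j\ge1),\qquad\text{with }q_1\lesssim q. \tag{3.6}
$$

*Step 2: descent.* Fix $\sigma$ small and take $T$ large. Summing (3.6) shows that $B_r(x)\setminus B_{4t}(y)$ has mass at most $q/2$. Hence $\rho(B_{4t}(y))\ge q/2$. By covering, some ball of radius $t/2$ centred in $B_{4t}(y)$ has mass at least $c_0q$; this defines $c_0$.

Start from $(y,t)=(x,r)$, which satisfies (3.5) by (3.3), and iterate. The centres move by at most $8r$ in total. We reach a pair $(y,t)$ that satisfies (3.5) with $t<2KR$.

*Step 3: compactness.* We use normalised variables at $(y,q)$, and consider any sequence of such configurations with $T\to\infty$. By (3.6), the mass of every fixed ball is at most $C+o(1)$. Sum (3.6) over the $O(\log T)$ shells up to the original distance $T$, and use the total mass beyond that distance. This shows that the mass outside $B_{\bar r}$ contributes $O(\bar r^{-2}+\hat a^2\log T)$ to $\nabla u$ on $B_{\bar r/2}$.

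Lemma 18 therefore bounds $\rho^{m-1/2}$ in $H^1$ of each unit ball, with an eventual bound independent of the ball. Along a subsequence, $\rho\to\rho_\infty$ in $L^k_{loc}$ for $k<6m-3$, and $\nabla u\to\nabla G*\rho_\infty$ locally uniformly.

The limit has mass $q'\in[1/2,C]$, with $\rho_\infty(B_{8K})\ge1/2$. It solves $\nabla\rho_\infty^m=\rho_\infty\nabla G*\rho_\infty$, and $\nabla G*\rho_\infty$ is bounded. Hence $\rho_\infty^{m-1}$ is Lipschitz, and $\rho_\infty$ is bounded. By Theorem 5 it is a translate of $\rho_{q'}$, centred at bounded distance from the origin.

Fix $K_1\ge K$ such that all these $\rho_{q'}$ are supported in $B_{K_1/4}$. After a bounded shift of the origin, which defines $x_*$, the following holds on $B_{8K_1}$ for large $T$. The density $\rho$ is bounded in $L^{6m-3}$ and arbitrarily close in $L^m$ to some $\rho_{q'}$, and $\nabla u$ is uniformly close to $\nabla G*\rho_{q'}$. In particular $1/3\le\rho(B)\lesssim1$.

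*Step 4: a linear estimate.* We stay in normalised variables. Let $r_0$ be a small fixed radius. Let $\bar\rho$ be the density with pressure $(u+\lambda)_+$, where $\lambda$ is chosen so that $\Pi=\rho^m-\bar\rho^m$ has zero mean on $B_{2r_0}$. By Step 3, $u+\lambda$ is uniformly close to $G*\rho_{q'}+\lambda_{q'}$ on $B_{8K_1}$. Thus $\bar\rho\gtrsim1$ on $B_{2r_0}$, and $\bar\rho=0$ on $B_{8K_1}\setminus B'$. We have
$$
\nabla\Pi=(\rho-\bar\rho)\nabla u+\rho\nabla\mu .
$$

On $B_{2r_0}$ we have $|\rho-\bar\rho|\lesssim|\Pi|$. Poincaré's inequality gives $\|\Pi\|_{L^1(B_{2r_0})}\lesssim r_0(\|\Pi\|_{L^1(B_{2r_0})}+\hat a^2)$. For small $r_0$ this norm is therefore $O(\hat a^2)$.

On $B_{8K_1}\setminus B_{r_0}$ the radial derivative of $u$ is at most $-1/C$. Since $\Pi$ and $\rho-\bar\rho$ have the same sign,
$$
\partial_r|\Pi|+C^{-1}|\rho-\bar\rho|\le\rho|\nabla\mu| .
$$
Integrate along rays, and average over the starting radius in $(r_0,2r_0)$. We obtain
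$$
\int_{B_{8K_1}}|\Pi|+|\rho-\bar\rho|\lesssim\hat a^2 . \tag{3.7}
$$
In particular $\rho(B_{8K_1}\setminus B')\lesssim\hat a^2$. Applying (3.6) around $x_*$ with $t=K_1R$ now gives (ii).

*Step 5: proof of (iii).* The first bound follows from the $L^{6m-3}$ estimate. For the second, note that $u+\lambda$ is bounded on $B$.

Where $p\le C$, we have $\rho(\mu-\lambda)^2\lesssim|\Pi|+|\rho-\bar\rho|$. Where $p>C$, with $C$ large, we have $\rho^m\lesssim|\Pi|$ and $\rho(\mu-\lambda)^2\lesssim\rho^{2m-1}$. Interpolate there between $L^m$ and $L^{6m-3}$; the exponent of $\int\rho^m$ is $\frac{4m-2}{5m-3}\ge\frac45$. Hence $\int_B\rho(\mu-\lambda)^2\lesssim\hat a^{8/5}$.

The function $\nabla(u-u_B)$ is bounded on $B$, and by (ii) it is $O(\hat a^2\log T)$ on $B'$. Consequently, for some constant $\lambda'$,
$$
\int_B\rho(p-u_B-\lambda')^2\lesssim\hat a^{8/5}. \tag{3.8}
$$

Test $\rho\nabla\mu$ with the field $x\chi(x)$, where $\chi=1$ on $B'$ and $\chi$ is supported in $B$. By (3.7) and the identity $\int_B\rho\,x\cdot\nabla u_B=-\frac12\int_B\rho u_B$, we get
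$$
\int_B\big(3\rho^m-\tfrac12\rho u_B\big)=O(\hat a^2\log T).
$$
The constant $\kappa$ was chosen so that
$$
\rho(p-u_B)-\kappa\rho\Big(\frac pm-\frac{u_B}2\Big)=\frac{m-2}{3m-4}\Big(3\rho^m-\frac12\rho u_B\Big).
$$
So $\lambda_B$ differs from the $\rho$-average of $p-u_B$ on $B$ by $O(\hat a^2\log T)$, and (3.8) holds with $\lambda'=\lambda_B$. In the original variables its right-hand side becomes $q^{1+2\theta}\hat a^{8/5}\lesssim qa^{8/5}\le q\alpha^2$.

*Step 6: position of the core.* We return to the original variables. Let $q_0=\rho(B_s(x))$, and suppose that $B$ misses $B_s(x)$. Then (ii) gives $q_0\lesssim a^2r^2/q$. By the choice of $r$, we have $r^2\le s^2(q/q_0)^\theta$. Hence
$$
(q_*/\ell)^2\le(q_0/s)^2\lesssim a^2(q/q_0)^{\theta-1}\lesssim a^2\max\{1,R(q_*)\}.
$$
This contradicts (3.4) for large $T$. ∎

Define the far-field potential by $u_\ell(y)=\int_{|x-y|\ge\ell}G(x-y)\rho(x)\,dx$.

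**Lemma 11.** *For large $T$ and every $y$,*
$$
u(y)\lesssim\alpha+u_\ell(y)+\rho(B_{4\ell}(y))^\theta .
$$
*Moreover,*
$$
\int_{\{p>2u\}}\rho p^2\lesssim\alpha^2,\qquad\int\rho u_\ell^2\lesssim\alpha^2\log^2T .
$$

*Proof.* Take $q=\max\{q_*,\rho(B_{4\ell}(y)),u_\ell(y)^{1/\theta}\}$. By (3.3), the hypotheses of Lemma 18 hold in normalised variables at $(y,q)$. Since $6m-3>3$, this gives $u(y)\lesssim q^\theta$.

Next, $\rho\gtrsim\mu_+^n$, so $\|\nabla\mu_+^{1+n/2}\|_2^2\lesssim D$. Sobolev's inequality gives $\int_{\{p>2u\}}p^{3n+6}\lesssim D^3$. Interpolating with $\int p^n\lesssim1$ yields
$$
\int_{\{p>2u\}}\rho p^2\lesssim D^{3/(n+3)}\le a^2\le\alpha^2 .
$$

For the last bound, distances larger than $T$ contribute $O(1/T)$ to $u_\ell$. It is thus enough to prove, for each dyadic $s\in[\ell,T]$, that
$$
\int\rho(y)A_s(y)^2dy\lesssim\alpha^2s^2,\qquad A_s(y)=\rho(B_{2s}(y)\setminus B_s(y)).
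$$
Cover $\mathbb R^3$ by balls $B_s(x)$ such that the balls $B_{4s}(x)$ have bounded overlap. If $B_{3s}(x)$ is not heavy, then $A_s\lesssim\alpha s$ on $B_s(x)$ by (3.4).

If $B_{3s}(x)$ is heavy, its core has diameter less than $s$, and $q\lesssim\rho(B_{4s}(x))$. The rest of $B_{3s}(x)$ has mass $q'\lesssim a^2s^2/q\lesssim q$. For $y$ in the core, $A_s(y)$ does not count the mass of the core. Hence
$$
\int_{B_s(x)}\rho A_s^2\lesssim qq'^2+q'q^2\lesssim a^2s^2\rho(B_{4s}(x)).
$$
Summing over the covering concludes the proof. ∎

### 3.3. Local Averages

Fix an integer $k\ge2/\varepsilon$. Let $0\le\eta_0\le1$ be smooth and radial, equal to $1$ on $B_2$ and supported in $B_3$. Put
$$
\eta(x)=\eta_0(x/\ell)^k,\qquad \mathsf m=\eta*\rho+T^{-1},
$$
$$
\bar\psi=\frac{\eta*(\rho\psi)+T^{-1}\psi}{\mathsf m},\qquad\mathcal Ag=\eta*\Big(\frac{\rho g}{\mathsf m}\Big)+\frac g{T\mathsf m}.
$$
Then $\int\rho\psi\,\mathcal Ag=\int\rho\bar\psi g$. Covering by cubes of diameter $\ell$ gives
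$$
\sup_x\int_{B_{3\ell}(x)}\rho/\mathsf m\lesssim1. \tag{3.9}
$$
Hence $\mathcal A$ is bounded on $L^1(\rho)$, $L^\infty(\rho)$ and $L^2(\rho)$, uniformly in $T$. From now on,
$$
g=\frac pm-\frac u2,\qquad\vartheta(y)^2=\frac{\rho(B_{4\ell}(y)\setminus B_\ell(y))+T^{-1}}{\rho(B_{4\ell}(y))+T^{-1}}\le1 .
$$
Thus $g$ is the free energy per unit mass. The next proposition shows that its local average determines $\mu$.

**Proposition 12.** *For large $T$, without restriction on $\alpha$,*
$$
\mathcal X:=\int\rho\,\big[(\mu-\kappa\mathcal Ag)^2+(p+u)^2\vartheta^2+u_\ell^2\big]\lesssim\alpha^2\log^2T .
$$

*Proof.* The bracket is bounded, so we may assume $\alpha\le1$. Among the cores of all heavy balls of radius $4\ell$, choose a maximal family $B_i$ whose centres $x_i$ are $20\ell$-separated. Let $q_i$ be the corresponding masses and put $d_i=a^2\ell^2/q_i$. By (3.3) and Proposition 10,
$$
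T^{-1}\lesssim d_i\lesssim q_i,\qquad\rho(B_{30\ell}(x_i)\setminus B_i')\lesssim d_i,
$$
$$
\sum_id_iq_i^{2\theta}=\sum_iq_i\Big(\frac{a\ell}{R(q_i)}\Big)^2\lesssim\alpha^2. \tag{3.10}
$$

Every centre of a heavy ball of radius $4\ell$ is within $25\ell$ of some $x_i$. By Lemma 11, each point $y$ therefore satisfies either $u\lesssim\alpha+u_\ell$, or $u\lesssim u_\ell+q_i^\theta$ with $y\in B_{25\ell}(x_i)$. Together with (3.10) and the integral bounds of Lemma 11, this gives
$$
\int_{\mathbb R^3\setminus\bigcup B_i'}\rho(p+u)^2\lesssim\alpha^2\log^2T .
$$
On $B_i'$, Proposition 10(ii) gives $0\le u-u_{B_i}\lesssim u_\ell+a^2\ell/q_i\lesssim u_\ell+\alpha$.

Define $\mu^\circ=p-u_{B_i}$ and $g^\circ=p/m-u_{B_i}/2$ on $B_i$, and set both to zero outside the cores. We have just shown that $\mu-\mu^\circ$ and $g-g^\circ$ are $O(\alpha\log T)$ in $L^2(\rho)$. Since $\mathcal A$ is bounded on $L^2(\rho)$, it remains to estimate $\mu^\circ-\kappa\mathcal Ag^\circ$, and $(p+u_{B_i})\vartheta$ on $B_i$.

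On $B_i$ we have $\vartheta^2\lesssim d_i/q_i$ and $\mathsf m=\rho(B_i)+O(d_i)$. Hence
$$
|\kappa\mathcal Ag^\circ-\lambda_{B_i}|\lesssim(q_i^\theta+|g^\circ|)\,d_i/q_i\quad\text{on }B_i .
$$
Outside the cores, $|\mathcal Ag^\circ|\lesssim\sum_iq_i^\theta\mathbf 1_{B_{4\ell}(x_i)}$. Proposition 10(iii) and (3.10) bound all the resulting integrals by $C\alpha^2$. ∎

## 4. The effective mass

For $1\le t\le T$ we define
$$
w=\rho+\tau e-\tau\kappa\rho\,\mathcal Ag,\qquad j=\rho v-\tau\,\partial_tc\,\nabla c .
$$
Note that $|w|\lesssim\rho+|\nabla c|^2$. For a ground state, $w$ has total mass $M+\frac\tau3\|\nabla c\|_2^2$, which is its friction coefficient under slow translation.

### 4.1. Approximate Conservation

**Proposition 13.** *There is a function $b\ge D^{1/2}\|\nabla z\|_2$ with $\int_1^Tb\,dt=o(T^{1/3})$ such that the following holds. For every bounded $\psi$ with $\|\nabla\psi\|_\infty\le2$, and for $1\le t<t'\le T$,*
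$$
\Big|\int\psi w(t')-\int\psi w(t)-\int_t^{t'}\!\!\int j\cdot\nabla\psi\Big|\lesssim\int_t^{t'}\Big(\int|\psi|\,d+b\Big).
$$

*Proof.* By (2.1),
$$
\frac d{dt}\int\psi(\rho+\tau e)=\int j\cdot\nabla\psi+\tau\int(\mu-z)\rho v\cdot\nabla\psi+O\Big(\int|\psi|d\Big), \tag{4.1}
$$
and $\int\rho|v||z|\lesssim D^{1/2}\|z\|_6\lesssim D^{1/2}\|\nabla z\|_2$.

We now differentiate $\int\psi\rho\mathcal Ag=\int\bar\psi\rho g$. The function $\bar\psi$ is Lipschitz in space, with $\partial_t\bar\psi\in L^2_tL^\infty_x$. The chain rule from Lemma 4 and the antisymmetry of $\nabla G$ give
$$
\begin{aligned}\frac d{dt}\int\bar\psi\rho g={}&\int\rho g(\partial_t+v\cdot\nabla)\bar\psi+\int\bar\psi\rho v\cdot\nabla\mu+\int\rho^mv\cdot\nabla\bar\psi\\&+\frac12\iint(\bar\psi(y)-\bar\psi(x))\nabla G(y-x)\cdot v(y)\rho(x)\rho(y).\end{aligned} \tag{4.2}
$$
Direct differentiation shows that
$$
\nabla\bar\psi(y)=\frac1{\mathsf m(y)}\Big(\frac{\nabla\psi(y)}T-\int(\psi(x)-\bar\psi(y))\nabla\eta(x-y)\rho(x)\,dx\Big),
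$$
$$
(\partial_t+v\cdot\nabla)\bar\psi(y)=\overline{v\cdot\nabla\psi}(y)+\frac1{\mathsf m(y)}\int(\psi(x)-\bar\psi(y))\nabla\eta(x-y)\cdot(v(x)-v(y))\rho(x)\,dx .
$$
In these integrals $2\ell\le|x-y|\le3\ell$ and $|\psi(x)-\bar\psi(y)|\lesssim\ell$. Furthermore,
$$
\ell|\nabla\eta|\lesssim\eta^{1-1/k}\le T^{\varepsilon/2}(\eta+T^{-1}).
$$
It follows that $|\nabla\bar\psi|\lesssim T^{\varepsilon/2}\vartheta(y)$ on all of $B_\ell(y)$, and in particular $|\nabla\bar\psi|\lesssim T^{\varepsilon/2}$ everywhere. By the Cauchy–Schwarz inequality,
$$
\big|(\partial_t+v\cdot\nabla)\bar\psi-\overline{v\cdot\nabla\psi}\big|\lesssim T^{\varepsilon/2}\vartheta\,(|v|+V),\qquad V(y)^2=\frac1{\mathsf m(y)}\int_{B_{3\ell}(y)}\rho|v|^2 .
$$
By (3.9), $\int\rho V^2\lesssim D$.

In the last term of (4.2) we split at $|x-y|=\ell$. The integral in $x$ is then $O(T^{\varepsilon/2}|v|(\vartheta u+u_\ell))$. Since $|\bar\psi-\psi|\lesssim\ell$, we arrive at
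$$
\frac d{dt}\int\psi\rho\mathcal Ag=\int\rho\,\mathcal Ag\;v\cdot\nabla\psi+O\Big(\int|\psi|d+\ell D+T^{\varepsilon/2}(D\mathcal X)^{1/2}\Big).
$$
Subtract $\tau\kappa$ times this identity from (4.1). The remaining flux term is $\tau\int(\mu-\kappa\mathcal Ag)\rho v\cdot\nabla\psi=O((D\mathcal X)^{1/2})$. The estimate therefore holds with
$$
b=D^{1/2}\|\nabla z\|_2+\ell D+T^{\varepsilon/2}(D\mathcal X)^{1/2}.
$$
By Proposition 12, the last term is $\lesssim T^{1/3-\varepsilon/2}(D+T^{-1})\log T$. With Lemma 4 we conclude that
$$
\int_1^Tb\lesssim T^{5/16}+\ell+T^{1/3-\varepsilon/2}\log T=o(T^{1/3}).\qquad∎
$$

The flux $j$ is close to the force density $-\rho\nabla\mu$ of the parabolic-elliptic equation, in the following sense.

**Lemma 14.** *Let $\omega\in\mathbb S^2$ and let $\zeta$ be a function of bounded variation that vanishes at $-\infty$. Then*
$$
\Big|\int(j+\rho\nabla\mu)\cdot\omega\,\zeta(\omega\cdot x)\Big|\lesssim\|\zeta\|_\infty b+D^{1/2}\iint\frac{\rho(y)\,dy}{|\omega\cdot y-s|^{1/2}}\,|d\zeta|(s).
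$$

*Proof.* We have
$$
j+\rho\nabla\mu=-\Delta z\nabla z-\nabla\cdot(\nabla u\otimes\nabla z+\nabla z\otimes\nabla u-\nabla u\cdot\nabla z\,I).
$$
The first term has $L^1$ norm $O(b)$. The second gives boundary terms on the planes $P=\{\omega\cdot x=s\}$. By the trace inequality, $\|\nabla z\|_{L^4(P)}\lesssim\|\Delta z\|_2\lesssim D^{1/2}$. By Minkowski's inequality, $\|\nabla u\|_{L^{4/3}(P)}\lesssim\int\rho(y)|\omega\cdot y-s|^{-1/2}dy$. ∎

### 4.2. A Lower Bound

The function $w$ may change sign, but only near finitely many aggregates.

**Lemma 15.** *There are $t_1,q_1,K_2>0$ such that, for large $T$ and $t_1\le t\le T$, the following holds. There are disjoint balls $B_{K_2}(y_i)$, each of mass at least $q_1$, such that every bounded $\psi\ge0$ with $\|\nabla\psi\|_\infty\le2$ satisfies*
$$
\int\psi w\ge\frac12\int\psi\rho-C\ell\;\#\{i:\psi\not\equiv0\text{ on }B_{4\ell}(y_i)\}.
$$
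*The number of these balls is at most $M/q_1$.*

*Proof.* Fix a small $\beta>0$. A limit in Lemma 6 that satisfies $p+u\ge\beta$ at some point has mass at least $2q_1$, for some $q_1=q_1(\beta)>0$. Choose $K_2\ge M/\beta$ such that, for all $q\in[2q_1,M]$, the function $\rho_q$ is supported in $B_{K_2/4}$ and $G*\rho_q<\beta/2$ outside that ball.

By Lemma 6, for large $t$ every point of $\{p+u\ge\beta\}$ lies within $K_2/4$ of a point $y$ with the following property. On $B_{3K_2}(y)$, the triple $(\rho,u,c)$ is arbitrarily close in $C^0\times C^1\times C^1$ to one of these ground states centred at $y$.

Select a maximal $2K_2$-separated family $y_i$ of such points. The balls $B_{3K_2}(y_i)$ cover $\{p+u\ge\beta\}$. By closeness to the ground states, so do the balls $B_{K_2}(y_i)$.

Outside these balls, $e\ge-2\beta\rho$ and $|g|\le\beta$. For a ground state,
$$
\int_{B_{K_2}}(e-\kappa\rho g)=(1-\kappa)\mathcal F[\rho_q]-\frac{q^2}{8\pi K_2}\ge-\frac{\beta q}2 .
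$$
Hence $\int_{B_{K_2}(y_i)}(e-\kappa\rho g)\ge-\beta\rho(B_{K_2}(y_i))$ for large $t$.

Now write $\int\psi w=\int\psi\rho+\tau\int(\psi e-\kappa\bar\psi\rho g)$. On $B_{K_2}(y_i)$, replacing $\psi$ and $\bar\psi$ by $\psi(y_i)$ costs $O(\ell)$, and costs nothing if $\psi\equiv0$ on $B_{4\ell}(y_i)$. Since $\int\rho\bar\psi\lesssim\int\rho\psi$, all other negative terms are at most $C\beta\int\psi\rho$, with $C$ independent of $\beta$. It remains to choose $\beta$ small. ∎

## 5. Convergence without symmetry

We now prove Theorem 1. Suppose that the hypothesis of Proposition 7 fails. Put $R_0=K_1\max_{M/2\le q\le M}R(q)$. Then there is $\delta_0\in(0,M/4)$ such that
$$
\sup_x\rho(t,B_{R_0}(x))<M-3\delta_0\quad\text{for all large }t. \tag{5.1}
$$

### 5.1. A Truncated Moment

Let $K\ge4$ be large and $\gamma\le1$ small; both are fixed at the end. Implicit constants do not depend on them, although the terms $o(\cdot)$ may. Choose $t_0\ge t_1$ such that (5.1) holds for $t\ge t_0$ and
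$$
\mathcal D:=\int_{t_0}^\infty D\,dt\le\min\{\gamma^6,1/K\}.
$$

Consider the finite measure
$$
\nu=\Big(\rho(t_0)+|\nabla c(t_0)|^2+\int_{t_0}^\infty d\,dt\Big)dx .
$$
The numbers $\int\min\{2^{-i}|x|,2^i/|x|\}\,d\nu$ are summable in $i$. Hence they are $o(1/i)$ along a subsequence. Along this subsequence we set
$$
\Lambda=2^i,\qquad T=(\Lambda/i)^3,\qquad L=\gamma T^{1/3},\qquad H=KL .
$$
Then
$$
\int\min\{|x|,\Lambda^2/|x|\}\,d\nu=o(T^{1/3}),\qquad T\Lambda^{-2}\log\Lambda=o(T^{1/3}). \tag{5.2}
$$

Let $\chi$ be a smooth convex function with $\chi(y)=y_+$ for $|y|\ge1/10$. For $s\in[\Lambda,3\Lambda]$, define
$$
\varphi_s(y)=L\log(1+e^{y/L})+\Lambda\,\chi\Big(\frac{y-2s+H}\Lambda\Big),\qquad\psi_s(y)=\varphi_s(y)-2(y-s)_+ .
$$
The function $\psi_s$ rises to a height of order $\Lambda$ and then falls back to the level $H$. For large $T$ we have $|\psi_s'|\le2$, $|\partial_s\psi_s|\le2$, and
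$$
\min\{y_+,H\}\le\psi_s(y)\le L+H\mathbf 1_{y\ge\Lambda}+Cy_+\mathbf 1_{y\le7\Lambda}. \tag{5.3}
$$
Moreover $0\le\varphi_s''\lesssim1/L$, and $\varphi_s''\ge c_K/L$ on $[-2H,2H]$ for some $c_K>0$.

Fix $K_0\ge8\sup\|w\|_1$, independent of $T$, and set
$$
\Phi_\omega(t)=\min_{s\in[\Lambda,3\Lambda]}\Big\{\int\psi_s(\omega\cdot x)\,w(t)\,dx+K_0\frac{(s-2\Lambda)^2}\Lambda\Big\}.
$$
The minimisation moves the concave corner of $\psi_s$ to a plane that carries little mass.

**Lemma 16.** *Let $t_0\le t\le T$, let $s$ be a minimiser, and let $T$ be large. Then*
$$
\rho(\{|\omega\cdot x-s|\le r\})\lesssim r/\Lambda\quad\text{for all }r>0, \tag{5.4}
$$
$$
\int_{\omega\cdot x>s}\rho\,\partial_\omega\mu\lesssim\Lambda^{-2}\log\Lambda,\qquad\int\frac{\rho(y)\,dy}{|\omega\cdot y-s|^{1/2}}\lesssim\Lambda^{-1/2}. \tag{5.5}
$$

*Proof.* The choice of $K_0$ gives $|s-2\Lambda|\le\Lambda/4$. Comparing $s$ with $s\pm r$, we obtain
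$$
\int(r-|\omega\cdot x-s|)_+\,w\lesssim r^2/\Lambda\qquad(r\le\Lambda/2).
$$
Let $r_1=(\Lambda\ell)^{1/2}$. For $r\ge r_1/4$, the error $O(\ell)$ in Lemma 15 is $O(r^2/\Lambda)$. This proves (5.4) for $r\ge r_1/8$.

In particular, the slab of half-width $r_1/2$ has mass $o(1)$, so no $y_i$ lies within $r_1/3$ of the plane. For $r\le r_1/4$, Lemma 15 then has no error term, and (5.4) follows in general.

The second bound in (5.5) is a consequence of (5.4). For the first, we write
$$
\int_{\omega\cdot x>s}\rho\,\partial_\omega\mu=-\int_{\omega\cdot x=s}\rho^m+\iint_{\omega\cdot x>s>\omega\cdot y}\frac{\omega\cdot(x-y)}{4\pi|x-y|^3}\rho(x)\rho(y).
$$
By (5.4), each dyadic range of $\omega\cdot(x-y)$ between $\Lambda^{-1}$ and $\Lambda$ contributes $O(\Lambda^{-2})$. So does the range above $\Lambda$. In the range below $\Lambda^{-1}$ we use $\rho\lesssim1$ and $\int_{0<\omega\cdot x<r}\omega\cdot x\,|x|^{-3}dx=2\pi r$, which gives an even smaller contribution. ∎

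**Proposition 17.** *Let $h=(L^2/T)^{3/2}$, and define*
$$
\mathcal G(t)=\iint_{x,y\in B_H,\ |x-y|\ge\lambda_h}\frac{\rho(x)\rho(y)}{|x-y|}.
$$
*There is $C_*$, independent of $K$ and $\gamma$, such that for all large $T$ in our sequence and all $t\in[t_0,T]$,*
$$
\Big\langle\int\min\{(\omega\cdot x)_+,H\}\rho(t)\Big\rangle+\frac{c_K}L\int_{t_0}^t\mathcal G\le C_*L .
$$

*Proof.* By Proposition 13, $\Phi_\omega$ is absolutely continuous. Let $t$ be a Lebesgue point of $b$, and of $j$ and $d$ as $L^1$-valued functions. Let $s=s(\omega,t)$ be the smallest minimiser. Using this $s$ as a competitor at later times gives, for almost every $t$,
$$
\Phi_\omega'\le\int j\cdot\omega\,\psi_s'(\omega\cdot x)+C\int\psi_s(\omega\cdot x)\,d+Cb .
$$
We apply Lemma 14 with $\zeta=\psi_s'$. Its last term is $O(D^{1/2}L^{-1/2})$, by (5.5) and the bounds $\varphi_s''\lesssim1/L$ and $\int\varphi_s''=2$.

We then apply Lemma 9 to $\varphi_{s(\omega,t)}$, and (5.5) to the corner. Since $m\ge5/3$, we have $h^{m-1}\le h^{2/3}=L^2/T$. Also $h^{-1/3}=T^{1/2}/L$. Therefore
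$$
\langle\Phi_\omega\rangle'+\frac{c_K}{CL}\mathcal G\lesssim\frac LT+\Big(\frac{T^{1/2}}{L^2}+\frac1{L^{1/2}}\Big)D^{1/2}+\frac{\log\Lambda}{\Lambda^2}+b+\int\langle\psi_{s}(\omega\cdot x)\rangle\,d . \tag{5.6}
$$

We integrate in time. The first term gives at most $L$. The second gives at most $2\gamma^{-3}\mathcal D^{1/2}L\le2L$. The next two give $o(T^{1/3})$. For the last term, note that
$$
\langle(\omega\cdot x)_+\mathbf 1_{\omega\cdot x\le7\Lambda}\rangle\lesssim\min\{|x|,\Lambda^2/|x|\}.
$$
By (5.2) and (5.3), its integral is at most $(L+H)\mathcal D+o(T^{1/3})\lesssim L$. In the same way,
$$
\langle\Phi_\omega(t_0)\rangle\lesssim L+H\nu(\{|x|\ge\Lambda\})+o(T^{1/3})\lesssim L .
$$
Finally, Lemma 15 and (5.3) give $\Phi_\omega(t)\ge\frac12\int\min\{(\omega\cdot x)_+,H\}\rho-C\ell$, and $\ell=o(T^{1/3})$. ∎

### 5.2. Proof of Theorem 1

If $|x|\ge H$, then $\langle\min\{(\omega\cdot x)_+,H\}\rangle\ge H/8$. Fix $K\ge\max\{4,8C_*/\delta_0\}$. Proposition 17 gives
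$$
\rho(t,\mathbb R^3\setminus B_H)\le\delta_0\quad\text{for }t_0\le t\le T. \tag{5.7}
$$

Since $\mathcal D\le1/4$, the set of $t\in[t_0,T]$ with $D(t)\le1/T$ has measure at least $T/2$ for large $T$. At these times,
$$
a^2=T^{-1/2},\qquad\alpha=T^{-1/6-\varepsilon},\qquad\lambda_h=C_0T^{1/6}/\gamma .
$$
We claim that no ball of radius $\lambda_h$ then has mass at least $M-2\delta_0$. Such a ball would be heavy, because $\lambda_h\ge\ell$ and $q_*\lambda_h/\ell\lesssim\alpha\lambda_h\to0$. By Proposition 10, its core would have radius at most $R_0$ and mass at least
$$
M-2\delta_0-Ca^2\lambda_h^2=M-2\delta_0-o(1).
$$
This contradicts (5.1).

Together with (5.7), the claim gives $\rho(B_H\setminus B_{\lambda_h}(x))\ge\delta_0$ for every $x$. Hence $\mathcal G(t)\ge M\delta_0/(4H)$ at these times. Proposition 17 now yields
$$
\frac{c_KM\delta_0}{8K}\,\frac T{L^2}\le C_*L .
$$
Since $T=\gamma^{-3}L^3$, this is false for small $\gamma$. Therefore the hypothesis of Proposition 7 holds, and Theorem 1 is proved. ∎

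## 6. Radial solutions

In the radial case the drag can be bounded pointwise, and a direct argument covers the whole diffusion-dominated regime.

*Proof of Theorem 2.* Let $\mathcal M(t,r)=\rho(t,B_r)$ and $\sigma_N=|\mathbb S^{N-1}|$. Identifying $v$ with its radial component, we have
$$
\partial_t\mathcal M=-\sigma_Nr^{N-1}\rho v,\qquad v=-\partial_rp-\frac{\mathcal M}{\sigma_Nr^{N-1}}+\partial_rz .
$$
Integrating $\Delta z=\tau\partial_tc$ over $B_r$ gives $|\partial_rz|\lesssim r^{1-N/2}D^{1/2}$.

Suppose that the hypothesis of Proposition 7 fails. Then there is $\delta\in(0,M/2)$ such that, for every $R$, we have $\mathcal M(t,2R)\le M-2\delta$ for large $t$. Let $\chi=\chi_0(r/R)^k$, where $k\ge m$ is an integer and $\chi_0$ is smooth and non-decreasing, with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Set
$$
Y=(M-\delta-\mathcal M)_+,\qquad I(t)=\frac12\int_0^\infty\chi Y^2r^{N-1}dr .
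$$
Since $\rho\in C([1,\infty);L^1)$, the function $Y$ has bounded support, locally uniformly in time. Thus $I$ is finite and $I'=\int\chi Y\rho v\,r^{N-1}dx$. We estimate the three contributions to $v$.

The attraction contributes
$$
-\frac1{\sigma_N}\int\chi Y\mathcal M\rho\,dx\le-\frac1{\sigma_N}\int_{M-2\delta}^{M-\delta}(M-\delta-y)\,y\,dy=:-3c_\delta .
$$

After an integration by parts, the pressure contributes at most
$$
\int_{\{Y>0\}}\big(C\chi^{1-1/k}\rho^mr^{N-2}-\sigma_N\chi\rho^{m+1}r^{2N-2}\big)dx\le C\int_{r\ge R}\rho\,r^{2N-2-Nm}dx ,
$$
where we used Young's inequality. The exponent $2N-2-Nm$ is negative exactly because $m>m_c$. We fix $R$ so large that this term is at most $c_\delta$.

Finally, $\int\chi Y\rho\,r^Ndx=\frac12\int_0^\infty(\chi r^N)'Y^2dr\lesssim I+R^N$. By the Cauchy–Schwarz inequality, the drag contributes at most
$$
CD^{1/2}(I+R^N)^{1/2}\le c_\delta+C_\delta D\,(I+R^N).
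$$

Altogether, $I'\le-c_\delta+C_\delta D(I+R^N)$ for large $t$. Since $D$ is integrable, $I$ would become negative, which is impossible. Hence Proposition 7 applies. A radial function is close to $\rho_M(\cdot-X)$ only if $X$ is small, so we may take $X(t)=0$. ∎

## Appendix A. A priori estimates

**Lemma 18.** *Let $N=3$ and $m>4/3$, and let $\rho\in L^1_+\cap L^\infty$ with $\rho^{m-1/2}\in H^1$. Assume that*
$$
\rho(B_4)+\int_{B_2}\rho|\nabla\mu|^2+\|\nabla G*(\rho\mathbf 1_{\mathbb R^3\setminus B_4})\|_{L^\infty(B_2)}\le A .
$$
*Then $\|\rho^{m-1/2}\|_{H^1(B_1)}+\|\rho\|_{L^{6m-3}(B_1)}\le C(A,m)$.*

*Proof.* Let $W(r)=\|\rho^{m-1/2}\|^2_{H^1(B_r)}$ for $1\le r\le2$. Poincaré's inequality, the mass bound and the identity $\nabla p=\nabla\mu+\nabla u$ give
$$
W(r)\le C\big(1+\|\nabla u\|^2_{L^\infty(B_r)}\big).
$$
For $r<r'\le2$, split the potential at $\partial B_{r'}$. Interpolation between $L^1$ and $L^{6m-3}$, followed by Sobolev's inequality, yields
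$$
\|\nabla u\|_{L^\infty(B_r)}\le C(r'-r)^{-2}+C\|\rho\|_{L^{6m-3}(B_{r'})}^{\frac{2m-1}{3m-2}}\le C(r'-r)^{-2}+CW(r')^{\frac1{3m-2}} .
$$
Since $2/(3m-2)<1$, we get $W(r)\le\frac12W(r')+C(r'-r)^{-4}$. Iterating along radii with geometrically decreasing increments, of ratio close to $1$, bounds $W(1)$. ∎

**Remark 19.** Theorems 1 and 2 apply to any bounded solution, and their proofs use neither existence nor uniqueness. For $m>m_c$ and, say, $\Delta c_0\in L^2\cap L^\infty$, such solutions are obtained by the usual non-degenerate approximation, as in [IY1, IY2]. We recall why the absence of a degradation term does not affect the uniform bound. One has
$$
\frac d{dt}\int\rho^k+c_k\|\nabla\rho^{(k+m-1)/2}\|_2^2\le(k-1)\int\rho^k|\Delta c| .
$$
In Duhamel's formula for $\Delta c(t)$, the part coming from times before $t-1$ is bounded in $L^{k+1}$ by the mass. The remaining part is controlled by maximal regularity with the weight $e^t$. Since $m>m_c$, the Gagliardo–Nirenberg inequality absorbs $\int\rho^{k+1}$. This bounds $\rho$ in $L^k$ for $k>N$, then $\nabla c$ in $L^\infty$, and finally $\rho$ in $L^\infty$ by Moser iteration.
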